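\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\leqg}{\leq_g}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\free}{\operatorname{free}}

\title{Greedy $m$-Tamari Intervals and Planar Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bousquet-M\'elou and Chapoton conjectured that the ascents of the upper path of a greedy $m$-Tamari interval are distributed as the white faces of a planar $(m+1)$-constellation. Biane and Fang recently settled the case $m=1$. We prove the conjecture for all $m$ by an explicit bijection, which also keeps track of the number of vertices of each color. Both families are encoded by plane trees with non-crossing arcs, and the two encodings are exchanged by an involution that reverses every arc. The method applies to all greedy $\nu$-Tamari posets, and it proves the conjecture of Biane and Fang on greedy $(m,r)$-Tamari intervals for every $m\geq 1$ and $r\geq 0$.
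\end{abstract}

\maketitle

\section{Introduction}

Intervals in posets of the Tamari family are often counted by the same numbers as planar maps. The first example is Chapoton's formula for the Tamari lattice \cite{Cha06}, which also counts triangulations and was later explained by bijections \cite{BB09,FFN25}. The lattice has been generalized to the $m$-Tamari lattices \cite{BPR12} and the $\nu$-Tamari lattices \cite{PRV17}. Intervals of the former were counted in \cite{BMFPR11}, and Burcroff, Lee and Mou have recently encoded them by plane trees \cite{BLM26}.

Dermenjian \cite{Der23} introduced a greedy variant of these orders, in which a down step is exchanged with the longest excursion that follows it instead of the shortest one. By solving a functional equation, Bousquet-M\'elou and Chapoton \cite{BMC24} showed that there are as many greedy $m$-Tamari intervals of size $n$ as planar $(m+1)$-constellations with $n$ polygons. They asked for a bijection and conjectured a refinement \cite[Conjecture~6.1]{BMC24}: ascents of length $k$ of the upper path should correspond to white faces of degree $(m+1)k$, and the first ascent to the root face. Biane and Fang \cite[Theorem~3.21]{BF26} proved this for $m=1$, with a recursive decomposition of intervals modeled on that of bipartite maps. They left the case $m\geq 2$ open and proposed a stronger conjecture on a family of posets with two parameters $m$ and $r$ \cite[Conjecture~4.7]{BF26}. To our knowledge, no further case of either conjecture has been proved.

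In this article we prove both conjectures in full. Our main result, Theorem~\ref{thm:main}, is an explicit bijection between greedy $m$-Tamari intervals and planar $(m+1)$-constellations for every $m\geq 1$. It sends up steps to polygons and ascents of the upper path to white faces. It also identifies the number of vertices of each of the $m+1$ colors as a statistic on intervals. Theorem~\ref{thm:nu} gives the corresponding functional equations for all greedy $\nu$-Tamari posets, summed over $\nu$, and the conjecture of Biane and Fang is a specialization of it.

The bijection has three steps. We first encode an interval by the tree of its lower path, with non-crossing arcs going from leaves to internal nodes. We then rearrange the tree so that every arc is reversed. The resulting tree records the decomposition of a constellation. The first step is our own encoding, while the other two build on earlier work. The rearrangement is Deutsch's involution on Dyck words \cite{Deu99}, which we apply to the parenthesis system formed by the arcs. Its role is similar to that of the involutions exchanging rises and contacts in ordinary Tamari intervals \cite{CCP14,Pon19}. The decomposition of constellations is due to Fang \cite[Section~4.1]{Fan16}; see also \cite{CD22} for a version with vertex colors.

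Section~\ref{sec:defn} defines greedy Tamari posets and constellations, and gives the decomposition of the latter in terms of permutations. Section~\ref{sec:bij} presents the three steps of the bijection and the main theorem. Section~\ref{sec:nu} treats greedy $\nu$-Tamari and $(m,r)$-Tamari intervals.

\section{Greedy Tamari intervals and constellations} \label{sec:defn}

\subsection{The greedy Tamari poset on paths}

Let $\bs=(s_1,\ldots,s_n)$ be a sequence of non-negative integers with $n\geq 1$. An \tdef{$\bs$-path} is a lattice path from height $0$ to height $0$ that never goes below $0$. It consists of $n$ \tdef{up steps}, the $j$-th of which raises the height by $s_j$, and of \tdef{down steps}, which lower it by $1$. We write $1$ for an up step and $0$ for a down step, and we identify the up steps with their indices $1,\ldots,n$.

A path is determined by its \tdef{height vector} $a=(a_1,\ldots,a_n)$, where $a_j$ is the height at which the up step $j$ starts. The height vectors are exactly the integer vectors such that
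\[
  a_1=0,\qquad 0\leq a_j\leq a_{j-1}+s_{j-1}\quad\text{for } 2\leq j\leq n.
\]
There are $a_{j-1}+s_{j-1}-a_j$ down steps between the up steps $j-1$ and $j$. If this number is positive, the path has a \tdef{valley} at $j$. An \tdef{ascent} is a maximal list of up steps with no down step between them, and its \tdef{length} is its number of up steps.

\begin{defn} \label{defn:order}
  Let $v$ be an $\bs$-path with height vector $a$ and a valley at $j$. Write $v=A\,0\,v^\circ A'$, where $v^\circ$ is the longest factor that starts with the up step $j$, ends at height $a_j$ and never goes below $a_j$. The \tdef{slide-up} at $j$ turns $v$ into $A\,v^\circ\,0\,A'$. We write $v\leqg w$ if $w$ is obtained from $v$ by a sequence of slide-ups, possibly empty. The pair $I=(v,w)$ is then a \tdef{greedy interval} of shape $\bs$ and size $n$, with \tdef{lower path} $v$ and \tdef{upper path} $w$.
\end{defn}

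For $\bs=(m,\ldots,m)$, this is the \tdef{greedy $m$-Tamari poset} as defined in \cite{BMC24}, and its intervals are the \tdef{greedy $m$-Tamari intervals}. Other shapes are discussed in Section~\ref{sec:nu}.

For a path $v$ with height vector $a$, we set
\[
  D_v(i)=\{\,j \mid i\leq j\leq n \text{ and } a_l\geq a_i \text{ for all } i\leq l\leq j\,\}.
\]
This is an interval of integers starting at $i$, and $j\in D_v(i)$ implies $D_v(j)\subseteq D_v(i)$. The up steps of the factor $v^\circ$ in Definition~\ref{defn:order} are those of $D_v(j)$. Hence the slide-up at $j$ adds $1$ to $a_l$ for $l\in D_v(j)$ and leaves the other entries unchanged.

\subsection{Plane trees and paths}

In a rooted plane tree, a vertex is a \tdef{node} if it has children and a \tdef{leaf} otherwise. The children of a node have \tdef{ranks} $0,1,2,\ldots$ from left to right. We write $x<y$ if $x$ precedes $y$ in the pre-order, and $[x,y)$ for the list of vertices $z$ with $x\leq z<y$.

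The \tdef{weight} of a vertex is its number of children minus one. The weight $\omega(W)$ of a word $W$ is the sum of the weights of its letters. We call a word \tdef{negative} if each of its non-empty suffixes has negative weight. In particular, the empty word is negative, and so is a concatenation of negative words.

We use the classical {\L}ukasiewicz encoding \cite[Section~5.3]{Sta99}. Listing the weights of the vertices in pre-order is a bijection from plane trees to negative words of total weight $-1$ whose letters are integers at least $-1$. Moreover, the subtree rooted at a vertex $z$ is the shortest factor of negative weight starting at $z$, and its weight is $-1$.

\begin{lemma} \label{lem:parent}
  Let $x<y$ be vertices of a plane tree. The parent of $y$ strictly precedes $x$ if and only if $[x,y)$ is negative.
\end{lemma}
\begin{proof}
  If the parent $z$ of $y$ lies in $[x,y)$, then $[z,y)$ is a proper prefix of the subtree rooted at $z$, so its weight is non-negative. Otherwise $[x,y)$ contains no ancestor of $y$. Each of its non-empty suffixes is then a concatenation of complete subtrees, and has negative weight.
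\end{proof}

Let $v$ be an $\bs$-path. Give the weight $s_j$ to the up step $j$ and the weight $-1$ to each down step. The word $v0$ is negative of weight $-1$, so it encodes a plane tree $T_v$. The nodes of $T_v$ in pre-order are the up steps $1,\ldots,n$, the node $j$ has $s_j+1$ children, and the nodes of the subtree rooted at $j$ are those of $D_v(j)$. Every plane tree with at least one node is equal to $T_v$ for a unique shape $\bs$ and a unique $\bs$-path $v$.

\subsection{Planar constellations and their recursive decomposition}

We multiply permutations from left to right. We write $c(\pi)$ for the number of cycles of $\pi$, and $(z\ z)$ stands for the identity. Let $\sigma=(\sigma_0,\ldots,\sigma_m)$ be a tuple of permutations of a finite set $Z$. Its \tdef{partial products} are $\pi_i=\sigma_i\sigma_{i+1}\cdots\sigma_m$, with $\pi_{m+1}$ the identity. They determine the tuple, since $\sigma_i=\pi_i\pi_{i+1}^{-1}$. Let $o(\sigma)$ be the number of orbits of the group generated by $\sigma$, and set
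\[
  \gamma(\sigma)=m|Z|+2\,o(\sigma)-c(\pi_0)-\sum_{i=0}^m c(\sigma_i).
\]
This quantity is additive over the orbits.

\begin{defn} \label{defn:const}
  A (rooted) \tdef{planar $(m+1)$-constellation} of size $n$ is a tuple $\sigma$ on a set of $n$ elements, one of which is the \tdef{root}, such that $o(\sigma)=1$ and $\gamma(\sigma)=0$. It is considered up to renaming of the elements. The elements are its \tdef{polygons}, the cycles of $\sigma_i$ are its \tdef{vertices of color $i$}, and the cycles of $\pi_0$ are its \tdef{white faces}. The \tdef{root face} is the cycle of $\pi_0$ containing the root, read as a list starting from the root.
\end{defn}

This is the standard encoding of edge-rooted planar maps with properly two-colored faces, whose black faces have degree $m+1$ and whose white faces have degrees divisible by $m+1$; see \cite{BMS00} or \cite[Chapter~1]{LZ04}. A cycle of length $k$ of $\pi_0$ is a white face of degree $(m+1)k$, and $\gamma(\sigma)=0$ is Euler's relation. By transitivity, only the identity preserves both $\sigma$ and the root.

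We now describe the removal of the root polygon. Let $Z=Z'\sqcup\{z\}$. Let $\sigma'$ be a tuple on $Z'$ with partial products $\pi'_i$, and let $\beta=(\beta_0,\ldots,\beta_m)\in Z^{m+1}$. We define $\sigma'\oplus\beta$ to be the tuple on $Z$ with partial products
\begin{equation} \label{eq:oplus}
  \pi_i=\pi'_i\,(z\ \beta_i)(z\ \beta_{i+1})\cdots(z\ \beta_m).
\end{equation}
In such products, permutations of $Z'$ are extended by fixing $z$. Their cycles and orbits are still counted in $Z'$.

\begin{lemma} \label{lem:insert}
  Every tuple $\sigma$ on $Z$ is equal to $\sigma'\oplus\beta$ for a unique pair $(\sigma',\beta)$. We have $c(\sigma_i)=c(\sigma'_i)+1$ if $\beta_i=z$, and $c(\sigma_i)=c(\sigma'_i)$ otherwise. Furthermore, $o(\sigma)=1$ if and only if every orbit of $\sigma'$ contains some $\beta_i$.
\end{lemma}
\begin{proof}
  Let $\alpha_i$ be the preimage of $\beta_i$ under $\pi'_{i+1}$. By \eqref{eq:oplus},
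  \[
    \sigma_i=\sigma'_i\,\pi'_{i+1}\,(z\ \beta_i)\,(\pi'_{i+1})^{-1}=\sigma'_i\,(z\ \alpha_i).
  \]
  If $\beta_i=z$, then $\sigma_i$ is $\sigma'_i$ with the additional fixed point $z$. Otherwise it is obtained by inserting $z$ just before $\alpha_i$ in a cycle of $\sigma'_i$, and $\alpha_i$ lies in the same orbit of $\sigma'$ as $\beta_i$. Every permutation of $Z$ comes from exactly one such insertion. All the claims follow.
\end{proof}

The next proposition is the decomposition of \cite[Section~4.1]{Fan16}. We include a proof because we need this precise form.

\begin{prop} \label{prop:const-decomp}
  Start with the list $L=(z)$, and for $i=0,\ldots,m$ in turn make one of the following choices.
  \begin{enumerate}[label=\textup{(C\arabic*)}]
  \item Set $\beta_i=z$ and leave $L$ unchanged.
  \item Take a planar $(m+1)$-constellation on a new set of polygons. Let $\beta_i$ be its root, and append its root face to $L$.
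  \item Take an element $\beta_i\neq z$ of $L$, and remove from $L$ the suffix starting with $\beta_i$.
  \end{enumerate}
  Let $\sigma'$ be the disjoint union of the constellations taken in \textup{(C2)}. Then $\sigma'\oplus\beta$, rooted at $z$, is a planar $(m+1)$-constellation, and each one arises from exactly one sequence of choices. Its root face is the final list $L$. Its other white faces are the suffixes removed in \textup{(C3)} and the non-root white faces of the constellations taken in \textup{(C2)}.
\end{prop}
\begin{proof}
  Let $\sigma=\sigma'\oplus\beta$ be any tuple with $o(\sigma)=1$. Put $\psi_i=\pi'_0\,(z\ \beta_0)\cdots(z\ \beta_{i-1})$, so that $\psi_0=\pi'_0$ and $\psi_{m+1}=\pi_0$. Let $L_i$ be the cycle of $z$ in $\psi_i$, read from $z$. Suppose that $\beta_i\neq z$. If $\beta_i$ lies in $L_i$, then multiplication by $(z\ \beta_i)$ detaches the suffix of $L_i$ starting with $\beta_i$ and makes it a cycle. We then call $i$ a \emph{cut}. Otherwise, it appends to $L_i$ the cycle of $\beta_i$ read from $\beta_i$, and we call $i$ a \emph{join}.

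  Let $J$ and $K$ be the numbers of joins and cuts. We have $c(\pi_0)=c(\pi'_0)+1+K-J$. By Lemma~\ref{lem:insert}, we also have $\sum_i c(\sigma_i)=\sum_i c(\sigma'_i)+m+1-J-K$. Therefore
  \begin{equation} \label{eq:genus}
    \gamma(\sigma)=\gamma(\sigma')+2\bigl(J-o(\sigma')\bigr).
  \end{equation}
  Each orbit of $\sigma'$ contains some $\beta_i$. For the smallest such $i$, the permutations $\psi_i$ and $\pi'_0$ agree on this orbit, so $i$ is a join. Hence $J\geq o(\sigma')$. By \eqref{eq:genus}, additivity and induction on $|Z|$, it follows that $\gamma\geq 0$ for all tuples.

  Thus $\gamma(\sigma)=0$ if and only if $\gamma$ vanishes on each orbit of $\sigma'$ and there is no join other than the first index of each orbit. Root each orbit at its first $\beta_i$. These conditions then say exactly that every index is of the form (C1), (C2) or (C3), with $L_i$ as the current list. Uniqueness follows from Lemma~\ref{lem:insert}, and the description of the faces from that of cuts and joins.
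\end{proof}

\section{Bijection between greedy intervals and constellations} \label{sec:bij}

\subsection{A criterion for the greedy order}

The greedy order can be read from the difference of the height vectors. The proof below slides at the leftmost available place first, as do the canonical chains of \cite{BF26}.

\begin{prop} \label{prop:criterion}
  Let $v,w$ be $\bs$-paths with height vectors $a,b$, and let $d=b-a$. Then $v\leqg w$ if and only if
  \begin{equation} \label{eq:criterion}
    d_i\leq d_j\qquad\text{for all } i \text{ and all } j\in D_v(i).
  \end{equation}
  In this case all the $d_j$ are non-negative.
\end{prop}
\begin{proof}
  The last claim follows from \eqref{eq:criterion}, since $d_1=0$ and $D_v(1)=\{1,\ldots,n\}$.

  Condition \eqref{eq:criterion} holds for $w=v$. Suppose that it holds for some $w$, and apply to $w$ a slide-up at $k$. Let $j\in D_v(i)$. For $i\leq l\leq j$ we have $b_l=a_l+d_l\geq a_i+d_i=b_i$, so $j\in D_w(i)$. Hence $i\in D_w(k)$ implies $j\in D_w(k)$. In other words, if the slide-up increases $d_i$, then it also increases $d_j$. This shows that \eqref{eq:criterion} is necessary.

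  For the converse, assume \eqref{eq:criterion} and use induction on $\sum_j d_j$. If $v\neq w$, let $k\geq 2$ be the smallest index with $d_k>0$. We have $a_k<b_k\leq b_{k-1}+s_{k-1}=a_{k-1}+s_{k-1}$, so $v$ has a valley at $k$. Let $v'$ be the result of the slide-up at $k$, and let $d'$ be the difference vector of $(v',w)$. It is obtained from $d$ by subtracting $1$ on $D_v(k)$, and it is non-negative by \eqref{eq:criterion}. It remains to check \eqref{eq:criterion} for $(v',w)$ at each index $i$.
  \begin{itemize}
  \item If $i<k$, then $d'_i=0$ and the inequalities hold.
  \item If $i\in D_v(k)$, note that all heights in $D_v(k)$ have increased by $1$. The index following $D_v(k)$, if any, still has height less than $a_k\leq a_i$. Hence $D_{v'}(i)=D_v(i)\subseteq D_v(k)$, and $d'=d-1$ on this set.
  \item If $i$ comes after $D_v(k)$, then $D_{v'}(i)=D_v(i)$, and $d'=d$ on this set.
  \end{itemize}
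  By induction $v'\leqg w$, and so $v\leqg w$.
\end{proof}

\subsection{From greedy intervals to arc trees}

The following definition covers the trees on both sides of the bijection. See Figure~\ref{fig:example} for an example of each type.

\begin{defn} \label{defn:arc-tree}
  An \tdef{arc tree} is a plane tree with at least one node, together with a set of \tdef{arcs}. An arc is a pair $(x,y)$ of vertices with $x<y$, called its \tdef{opener} and its \tdef{closer}. We require the following.
  \begin{enumerate}[label=\textup{(T\arabic*)}]
  \item No two arcs share an endpoint, and no two arcs $(x,y)$ and $(x',y')$ satisfy $x<x'<y<y'$.
  \item For every arc $(x,y)$, the parent of $y$ strictly precedes $x$.
  \end{enumerate}
  A leaf is \tdef{free} if it is on no arc. An arc tree has \tdef{type A} if all openers are leaves and all closers are nodes. It has \tdef{type B} if all openers are nodes and all closers are leaves.
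\end{defn}

By (T2), the root is on no arc. For each type we partition the nodes into lists.
\begin{itemize}
\item In type A, list the nodes in pre-order and cut the list just before each closer. The pieces are the \tdef{runs}.
\item In type B, say that an arc $(x,y)$ \tdef{covers} the nodes in $[x,y)$. The \tdef{region} of an arc consists of the nodes for which it is the innermost covering arc. The \tdef{root region} consists of the nodes covered by no arc. Regions are listed in pre-order.
\end{itemize}

\begin{defn} \label{defn:lambda}
  Let $I=(v,w)$ be a greedy interval, and let $\delta_j$ be the number of down steps of $w$ between its up steps $j-1$ and $j$. Traverse $T_v$ in pre-order with a stack, which is empty at first. At a leaf, push this leaf. At a node $j\geq 2$, pop $\delta_j$ leaves, and if $\delta_j>0$, draw an arc from the last leaf popped to $j$. We denote by $\Lambda(I)$ the tree $T_v$ with these arcs.
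\end{defn}

\begin{prop} \label{prop:lambda}
  The map $\Lambda$ is a bijection from greedy intervals of all shapes to arc trees of type A. The runs of $\Lambda(v,w)$ are the ascents of $w$, in the same order.
\end{prop}
\begin{proof}
  Fix an $\bs$-path $v$ with height vector $a$. Let $\varepsilon_j$ be the number of leaves of $T_v$ between the nodes $j-1$ and $j$, which is the number of down steps of $v$ between these two up steps. For an $\bs$-path $w$ with height vector $a+d$, we have
  \[
    d_1=0,\qquad d_j=d_{j-1}+\varepsilon_j-\delta_j .
  \]
  Hence the paths $w$ with $d\geq 0$ correspond bijectively to the sequences $(\delta_2,\ldots,\delta_n)$ of non-negative integers for which this recurrence gives $d\geq 0$. These are exactly the sequences for which the procedure of Definition~\ref{defn:lambda} never pops an empty stack. The stack then holds $d_j$ leaves after the node $j$ is treated.

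  The leaves on the stack are in pre-order from bottom to top. Once an arc $(x,j)$ is drawn, no leaf of $[x,j)$ remains on the stack, so the arcs satisfy (T1). Conversely, take any set of arcs from leaves to nodes that satisfies (T1). Run the traversal, and at each closer $j$ pop until its opener $x$ has been removed. This is possible, because an earlier arc $(x',j')$ that removed $x$ would satisfy $x'<x<j'<j$. We recover in this way the unique sequence $(\delta_j)$ producing the given arcs. Thus paths $w$ with $d\geq 0$ are in bijection with sets of arcs from leaves to nodes that satisfy (T1).

  It remains to show that \eqref{eq:criterion} is equivalent to (T2). After the node $i$ is treated, the stack holds $d_i$ leaves, all of which precede $i$. Every leaf pushed later follows $i$. So we have $d_j\geq d_i$ for all $j\in D_v(i)$ if and only if no leaf preceding $i$ is popped at a proper descendant of $i$. Equivalently, there is no arc $(x,j)$ such that $x<i$ and $j$ is a proper descendant of $i$. This holds for all $i$ exactly when each opener follows all proper ancestors of its closer, which is (T2).

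  Finally, $j$ is a closer if and only if $w$ has a valley at $j$. This identifies the runs with the ascents of $w$.
\end{proof}

For a greedy interval $I$, we denote by $\free_i(I)$ the number of free leaves of rank $i$ in $\Lambda(I)$.

\subsection{An involution on arc trees}

An \tdef{arc word} is a word whose letters have integer weights, together with a set of arcs on its letters satisfying (T1). It is \tdef{admissible} if it is negative and the factor $[x,y)$ is negative for each arc $(x,y)$.

An arc word with at least one arc factors as $W=P\,x\,X\,y\,Y$, where $(x,y)$ is the arc with the leftmost opener. No arc has an endpoint in $P$, and by (T1) every other arc lies inside $X$ or inside $Y$.

\begin{defn} \label{defn:theta}
  We set $\Theta(W)=W$ if $W$ has no arc, and otherwise
  \[
    \Theta(P\,x\,X\,y\,Y)=P\,y\,\Theta(Y)\,x\,\Theta(X),
  \]
  where the arcs of the right-hand side are $(y,x)$ and those of $\Theta(Y)$ and $\Theta(X)$.
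\end{defn}

On the parenthesis system formed by the arcs, $\Theta$ is the involution of Deutsch \cite{Deu99}. The key point is that it is compatible with the weights.

\begin{lemma} \label{lem:theta}
  The map $\Theta$ is an involution that permutes the letters and reverses every arc. It sends admissible arc words to admissible arc words.
\end{lemma}
\begin{proof}
  We use induction on the number of arcs. The right-hand side in Definition~\ref{defn:theta} is the factorization of $\Theta(W)$ at its leftmost opener, which gives the first claim. For the second, observe that $W=PxXyY$ is admissible if and only if
  \begin{enumerate}[label=(\roman*)]
  \item $X$ and $Y$ are admissible;
  \item $\omega(xX)<0$ and $\omega(yY)<0$;
  \item every suffix of $W$ starting in $P$ has negative weight.
  \end{enumerate}
  These conditions are necessary, because $xX=[x,y)$ and $yY$ is a suffix of $W$. Conversely, (i) and (ii) imply that $xX$ and $yY$ are negative. So is their concatenation, and $W$ is then negative by (iii).

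  Now $\Theta$ preserves (i) by induction. It exchanges the two weights in (ii), and it does not change the weights in (iii).
\end{proof}

We now apply $\Theta$ to trees. The \tdef{signature} of a node in an arc tree is the pair $(k,S)$, where $k$ is its number of children and $S\subseteq\{0,\ldots,k-1\}$ is the set of ranks of those children that are free leaves. The \tdef{code} of an arc tree is the arc word obtained by erasing the free leaves and listing the remaining vertices in pre-order. Each letter remembers whether it was a leaf or a node and, for a node, its signature. Weights are those of the pruned tree, namely $-1$ for a leaf and $k-|S|-1$ for a node.

Erasing the free leaves affects neither (T1) nor (T2), and it can be undone using the signatures. By the {\L}ukasiewicz encoding and Lemma~\ref{lem:parent}, taking the code is therefore a bijection from arc trees to admissible arc words of weight $-1$ on these letters in which every leaf is on an arc. By Lemma~\ref{lem:theta}, this set of words is stable under $\Theta$. We thus obtain an involution on arc trees, also denoted by $\Theta$. We identify the nodes of $\Theta(T)$ with those of $T$ by following the letters.

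\begin{prop} \label{prop:theta}
  The map $\Theta$ is a bijection from arc trees of type A to arc trees of type B. It fixes the root and preserves the signature of every node. The runs of $T$ are equal, as lists, to the regions of $\Theta(T)$, and the first run is the root region.
\end{prop}
\begin{proof}
  Since $\Theta$ is an involution that reverses every arc, it exchanges the two types. The root is on no arc, so it remains the first letter. Signatures are carried by the letters.

  The definitions of runs and regions make sense for arc words, if we allow the first run and the root region to be empty. We prove the last claim for all arc words whose arcs go from leaves to nodes, by induction on the number of arcs. It is clear when there is no arc. Let $W=PxXyY$, where $x$ is a leaf and $y$ is a node. Let $P^\bullet$ be the list of nodes of $P$, and let $R_X$ and $R_Y$ be the first runs of $X$ and $Y$. The runs of $W$ are the first run $P^\bullet R_X$, the run $yR_Y$, and the runs of $X$ and of $Y$ other than the first ones.

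  By induction, $R_X$ and $R_Y$ are the root regions of $\Theta(X)$ and $\Theta(Y)$. In the word $\Theta(W)=Py\Theta(Y)x\Theta(X)$, the root region is therefore $P^\bullet R_X$, and the region of $(y,x)$ is $yR_Y$. The remaining regions are the non-root regions of $\Theta(X)$ and $\Theta(Y)$, which are the remaining runs by induction.
\end{proof}

\subsection{From arc trees to constellations}

Trees of type B decompose in the same way as constellations.

\begin{lemma} \label{lem:B-decomp}
  Let $r\geq 0$. Start with a root $z$ and the list $L=(z)$. For $i=0,\ldots,r$ in turn, choose the child of $z$ of rank $i$ in one of the following ways.
  \begin{enumerate}[label=\textup{(B\arabic*)}]
  \item Take a free leaf, and leave $L$ unchanged.
  \item Take the root of a new arc tree of type B, and append its root region to $L$.
  \item Take a leaf closing an arc, whose opener is an element $x\neq z$ of $L$. Remove from $L$ the suffix starting with $x$.
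  \end{enumerate}
  This produces exactly once each arc tree of type B whose root has $r+1$ children. Its root region is the final list $L$. Its other regions are the suffixes removed in \textup{(B3)} and the non-root regions of the trees taken in \textup{(B2)}.
\end{lemma}
\begin{proof}
  Consider an arc whose closer is not a child of $z$. By (T2), it lies inside the subtree rooted at one child of $z$. So a tree of type B consists of a tree of type B at each child of $z$ that is a node, together with arcs closed at children of $z$.

  Let $(x,y)$ be an arc with $y$ a child of $z$. For this arc, (T2) says that $x\neq z$. For another arc $(x',y')$ with $y'<y$, condition (T1) says that $(x',y')$ does not cover $x$. Arcs inside later subtrees impose no condition. The possible openers are thus the nodes other than $z$ that precede $y$ and are not covered by any arc closed before $y$.

  By induction on $i$, just before step $i$ the list $L$ consists of the nodes already placed that are not covered by the arcs already drawn, in pre-order. Indeed, (B2) adds the uncovered nodes of the new subtree. In (B3), the nodes that become covered are those of the suffix starting with $x$, and they form the region of the new arc. All the claims follow.
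\end{proof}

\begin{defn} \label{defn:gamma}
  Let $T$ be an arc tree of type B with nodes $z_1<\cdots<z_n$, each having $m+1$ children. For a node $z$ whose child of rank $i$ is $y$, set
  \[
    \beta_i(z)=
    \begin{cases}
      z & \text{if $y$ is a free leaf},\\
      y & \text{if $y$ is a node},\\
      x & \text{if $y$ closes the arc $(x,y)$},
    \end{cases}
  \]
  and let $\tau_i(z)=(z\ \beta_i(z))\,(z\ \beta_{i+1}(z))\cdots(z\ \beta_m(z))$. We define $\Gamma(T)$ to be the tuple of permutations of the nodes, rooted at $z_1$, with partial products
  \[
    \pi_i=\tau_i(z_n)\,\tau_i(z_{n-1})\cdots\tau_i(z_1),\qquad 0\leq i\leq m.
  \]
\end{defn}

\begin{prop} \label{prop:gamma}
  The map $\Gamma$ is a bijection from arc trees of type B with $n$ nodes, each having $m+1$ children, to planar $(m+1)$-constellations of size $n$. The cycles of $\pi_0$ are the regions of $T$, and the root face is the root region. The number of vertices of color $i$ is the number of free leaves of rank $i$.
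\end{prop}
\begin{proof}
  We use induction on $n$. Let $z$ be the root of $T$. If a node $z'$ lies in the subtree rooted at a child of $z$, then $\tau_i(z')$ only moves nodes of this subtree. Comparing with \eqref{eq:oplus}, we get
  \[
    \Gamma(T)=\sigma'\oplus(\beta_0(z),\ldots,\beta_m(z)),
  \]
  where $\sigma'$ is the disjoint union of the images under $\Gamma$ of the trees taken in (B2). By induction, $\Gamma$ is a bijection in smaller sizes and sends root regions to root faces. Hence the lists $L$ of Lemma~\ref{lem:B-decomp} and Proposition~\ref{prop:const-decomp} agree at every step, and the choices (B1), (B2), (B3) correspond one-to-one to the choices (C1), (C2), (C3). This proves that $\Gamma$ is a bijection sending regions to white faces. By Lemma~\ref{lem:insert}, $c(\sigma_i)-c(\sigma'_i)$ is $1$ if the child of $z$ of rank $i$ is a free leaf and $0$ otherwise, which gives the last claim.
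\end{proof}

\subsection{The bijection}

We now compose the three maps.

\begin{theorem} \label{thm:main}
  For all $m,n\geq 1$, the map $\Phi=\Gamma\circ\Theta\circ\Lambda$ is a bijection from greedy $m$-Tamari intervals of size $n$ to planar $(m+1)$-constellations of size $n$. Let $I$ be an interval whose upper path has ascents of lengths $\lambda_1,\ldots,\lambda_f$ from left to right. Then $\Phi(I)=(\sigma_0,\ldots,\sigma_m)$ has the up steps $1,\ldots,n$ as polygons, is rooted at $1$, and satisfies
  \[
    \sigma_0\sigma_1\cdots\sigma_m=(1,\ldots,\lambda_1)\,(\lambda_1+1,\ldots,\lambda_1+\lambda_2)\cdots(n-\lambda_f+1,\ldots,n).
  \]
  In particular, the root face has degree $(m+1)\lambda_1$, and the other white faces have degrees $(m+1)\lambda_2,\ldots,(m+1)\lambda_f$. Moreover, $\Phi(I)$ has $\free_i(I)$ vertices of color $i$ for $0\leq i\leq m$.
\end{theorem}
\begin{proof}
  By Proposition~\ref{prop:lambda}, $\Lambda$ sends these intervals bijectively to trees of type A with $n$ nodes, each having $m+1$ children, and it turns ascents into runs. By Proposition~\ref{prop:theta}, $\Theta$ sends these trees bijectively to the trees of type B with the same property. It turns runs into regions, and it preserves the number of free leaves of each rank because it preserves signatures. We conclude with Proposition~\ref{prop:gamma}.
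\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[
      nd/.style={circle,draw,inner sep=1.5pt,font=\small},
      lf/.style={circle,draw,inner sep=1.6pt},
      ml/.style={circle,fill=red,inner sep=1.9pt},
      ar/.style={->,red,dashed,thick}]
    \begin{scope}
      \node[nd] (a1) at (0,0) {1};
      \node[nd] (a2) at (-1.8,1) {2};
      \node[nd] (a3) at (0.6,1) {3};
      \node[nd] (a4) at (1.7,2) {4};
      \node[ml,label=above left:$x$] (ax) at (-1.8,2) {};
      \node[ml,label=above:$x'$] (ay) at (0.6,2) {};
      \draw (a1)--(a2) (a1)--(a3) (a3)--(a4) (a2)--(ax) (a3)--(ay);
      \foreach \p/\u/\v in {a1/1.8/1, a2/-2.6/2, a2/-1.1/2, a3/-0.1/2, a4/1.2/3, a4/1.7/3, a4/2.2/3}
        {\node[lf] (l) at (\u,\v) {}; \draw (\p)--(l);}
      \draw[ar] (ax) to[out=70,in=90,looseness=1.5] (-0.65,2) to[out=-90,in=180] (a3);
      \draw[ar] (ay) to[bend left=20] (a4);
    \end{scope}
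    \draw[<->] (3.1,1.5) -- node[above] {$\Theta$} (4.3,1.5);
    \begin{scope}[xshift=7cm]
      \node[nd] (b1) at (0,0) {1};
      \node[nd] (b2) at (-1,0.8) {2};
      \node[nd] (b3) at (-1,1.7) {3};
      \node[nd] (b4) at (-1,2.6) {4};
      \node[ml,label=above right:$x$] (bx) at (0.6,0.9) {};
      \node[ml,label=right:$x'$] (by) at (0.1,2.4) {};
      \draw (b1)--(b2) (b2)--(b3) (b3)--(b4) (b1)--(bx) (b3)--(by);
      \foreach \p/\u/\v in {b1/1.7/0.8, b2/-1.7/1.3, b2/-0.3/1.3, b3/-1.7/2.3, b4/-1.6/3.3, b4/-1/3.3, b4/-0.4/3.3}
        {\node[lf] (l) at (\u,\v) {}; \draw (\p)--(l);}
      \draw[ar] (b4) to[bend left=20] (by);
      \draw[ar] (b3) to[out=5,in=105] (bx);
    \end{scope}
  \end{tikzpicture}
  \caption{The trees $\Lambda(I)$ (left, type A) and $\Theta(\Lambda(I))$ (right, type B) of Example~\ref{ex:main}. Arcs are dashed and free leaves are white.}
  \label{fig:example}
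\end{figure}

\begin{example} \label{ex:main}
  Take $m=2$, $v=110001001000$ and $w=110010100000$. The height vectors are $(0,2,1,1)$ and $(0,2,2,3)$, and $I=(v,w)$ is an interval by Proposition~\ref{prop:criterion}. The ascents of $w$ have lengths $2,1,1$. The tree $\Lambda(I)$, shown in Figure~\ref{fig:example}, has code $1\,2\,x\,3\,x'\,4$ and arcs $(x,3)$ and $(x',4)$. Its image under $\Theta$ has code $1\,2\,3\,4\,x'\,x$. The vectors $(\beta_0(z),\beta_1(z),\beta_2(z))$ for $z=1,2,3,4$ are $(2,3,1)$, $(2,3,2)$, $(3,4,4)$ and $(4,4,4)$. We find
  \[
    \sigma_0=(1,3)(2)(4),\quad \sigma_1=(1,4,3,2),\quad \sigma_2=(1)(2)(3,4),\quad \sigma_0\sigma_1\sigma_2=(1,2)(3)(4).
  \]
  The numbers of free leaves of ranks $0,1,2$ are $3,1,3$, as are the numbers of cycles of $\sigma_0,\sigma_1,\sigma_2$.
\end{example}

Theorem~\ref{thm:main} proves \cite[Conjecture~6.1]{BMC24} for all $m$. It also gives a closed formula.

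\begin{cor} \label{cor:formula}
  Let $n_1,n_2,\ldots$ be non-negative integers, with $n=\sum_k k\,n_k\geq 1$ and $f=\sum_k n_k$. The number of greedy $m$-Tamari intervals whose upper path has $n_k$ ascents of length $k$ for every $k$ is
  \[
    N=(m+1)\,m^{f-1}\,\frac{(mn)!}{(mn-f+2)!}\,\prod_{k\geq 1}\frac{1}{n_k!}\binom{(m+1)k-1}{k-1}^{n_k}.
  \]
  Exactly $\ell\,n_\ell\,N/n$ of them have a first ascent of length $\ell$.
\end{cor}
\begin{proof}
  Bousquet-M\'elou and Schaeffer \cite{BMS00} proved that $N$ is the number of rooted planar $(m+1)$-constellations with $n_k$ white faces of degree $(m+1)k$ for every $k$. Let $N_\ell$ be the number of those whose root face has degree $(m+1)\ell$. Mark a polygon, possibly the root, and exchange the roles of the root and the marked polygon. This shows that $nN_\ell=\ell\,n_\ell N$. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

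\section{Greedy $\nu$-Tamari and $(m,r)$-Tamari intervals} \label{sec:nu}

\subsection{Greedy $\nu$-Tamari intervals}

Let $\nu=NE^{s_1}\cdots NE^{s_n}$ be a path with north and east steps. A path weakly above $\nu$ with the same endpoints becomes an $\bs$-path when we record the horizontal distance from each of its points to $\nu$. The factor $v^\circ$ of Definition~\ref{defn:order} then ends at what is called the hit point in \cite{Der23}, so that $\leqg$ is the greedy $\nu$-Tamari order. If $\nu$ starts with an east step, replacing it by $N\nu$ does not change the poset. Thus our shapes $\bs$ cover all greedy $\nu$-Tamari posets.

Let $I$ be a greedy interval of shape $(s_1,\ldots,s_n)$ whose upper path has ascents of lengths $\lambda_1,\ldots,\lambda_f$. We give it the monomial
\[
  M(I)=t_{s_2}\cdots t_{s_n}\;x^{\lambda_1-1}\,p_{\lambda_2}\cdots p_{\lambda_f}\prod_{i\geq 0}u_i^{\free_i(I)} .
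\]
For $r\geq 0$, let $F_r$ be the sum of $M(I)$ over all greedy intervals of all shapes with $s_1=r$. It is a power series in $t_0,t_1,\ldots$ whose coefficients are polynomials in the other variables. The series of all greedy intervals, with the first up step also counted and a term $1$ for the empty interval, is
\begin{equation} \label{eq:F}
  F=1+x\sum_{r\geq 0}t_rF_r .
\end{equation}
Following \cite{BF26}, let $\Omega$ be the operator, linear over the variables other than $x$, given by $\Omega x^a=\sum_{k=1}^a x^{a-k}p_k$. Inside an operator, a series stands for the multiplication by this series.

\begin{theorem} \label{thm:nu}
  For every $r\geq 0$, we have
  \[
    F_r=(F+\Omega+u_r-1)\cdots(F+\Omega+u_1-1)(F+\Omega+u_0-1)(1).
  \]
  Together with \eqref{eq:F}, these equations determine $F$ and all the $F_r$.
\end{theorem}
\begin{proof}
  By Propositions~\ref{prop:lambda} and~\ref{prop:theta}, $F_r$ counts arc trees of type B whose root has $r+1$ children. The monomial of a tree has a factor $t_s$ for each non-root node with $s+1$ children, a factor $x$ for each non-root node in the root region, a factor $p_k$ for each other region with $k$ nodes, and a factor $u_i$ for each free leaf of rank $i$. By \eqref{eq:F}, the series $F-1$ counts all trees of type B when the root also receives its factors $t_s$ and $x$.

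  Build these trees as in Lemma~\ref{lem:B-decomp}, recording the current list $L$ by $x^{|L|-1}$. We start from the monomial $1$. At step $i$, the choice (B1) multiplies by $u_i$, and the choice (B2) multiplies by $F-1$. If $|L|=a+1$, the choice (B3) turns a suffix of any length $k$ with $1\leq k\leq a$ into a region, so it acts as $\Omega$. Step $i$ thus applies the operator $F+\Omega+u_i-1$, which gives the formula. Substituting it into \eqref{eq:F} determines $F$ by induction on the total degree in the variables $t_s$.
\end{proof}

\begin{rem}
  The involution $\Theta$ changes the order of the non-root nodes. This is why Theorem~\ref{thm:nu} counts together all the shapes obtained from one another by permuting $s_2,\ldots,s_n$. It isolates a single poset when $s_2=\cdots=s_n$, which is the case considered next.
\end{rem}

\subsection{The conjecture of Biane and Fang}

Let $m\geq 1$ and $r\geq 0$. In terms of Dyck paths with unit steps, the \tdef{greedy $(m,r)$-Tamari poset} of size $n$ of \cite[Definition~4.5]{BF26} is the following upper set of the greedy Tamari poset. Its elements are the paths with $mn+r$ up steps whose first ascent has length $ma+r$ for some $a\geq 0$, and whose other ascents have lengths divisible by $m$. An interval is counted by $t^nx^a\prod p_k$, where $a$ is read on the upper path and the product has a factor $p_k$ for each of its other ascents of length $mk$. Let $G_r$ be the generating function of these intervals over all $n\geq 0$.

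\begin{cor} \label{cor:mr}
  For all $m\geq 1$ and $r\geq 0$, we have
  \[
    G_r=(G_0+\Omega)^{r+1}(1),\qquad G_0=1+xt\,(G_0+\Omega)^{m+1}(1).
  \]
\end{cor}
\begin{proof}
  Take $\bs=(r,m,\ldots,m)$ with $n$ entries after the first. In an $\bs$-path, replace each up step of rise $s$ by $s$ unit up steps. This is a bijection onto the elements of the greedy $(m,r)$-Tamari poset of size $n$. It preserves the valleys and the factors $v^\circ$, hence the slide-ups, so it is an isomorphism of posets. A first ascent of length $\lambda_1$ becomes one of length $m(\lambda_1-1)+r$, and the lengths of the other ascents are multiplied by $m$.

  Therefore $G_r$ is the specialization of $F_r$ at $t_m=t$, $t_s=0$ for $s\neq m$, and $u_i=1$ for all $i$. Under this specialization, Theorem~\ref{thm:nu} reads $G_r=(F+\Omega)^{r+1}(1)$. Since $\Omega(1)=0$, the case $r=0$ gives $G_0=F$. Finally, \eqref{eq:F} gives $G_0=1+xt\,G_m$.
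\end{proof}

The first equation for $1\leq r\leq m-1$ and the second equation together form \cite[Conjecture~4.7]{BF26}. The second one is credited there to Bousquet-M\'elou and Chapoton, and it is equivalent to \cite[Conjecture~6.1]{BMC24}. Corollary~\ref{cor:mr} shows that no restriction on $r$ is needed. Our proof also gives a bijective explanation of the quadratic recurrence $G_{r+1}=(G_0+\Omega)G_r$, as hoped for in \cite{BF26}: it describes the removal of the last child of the root in the tree $\Theta(\Lambda(I))$.

\begin{thebibliography}{BMFPR11}

\bibitem[BB09]{BB09} O.~Bernardi and N.~Bonichon. Intervals in Catalan lattices and realizers of triangulations. \emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 55--75.

\bibitem[BF26]{BF26} P.~Biane and W.~Fang. Decomposition of greedy Tamari intervals and bipartite planar maps. Preprint, 2026. arXiv:2607.01206.

\bibitem[BLM26]{BLM26} A.~Burcroff, K.~Lee, and L.~Mou. Bijecting $m$-Tamari intervals, trees, and tight gradings. Preprint, 2026. arXiv:2611.10154.

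\bibitem[BMC24]{BMC24} M.~Bousquet-M\'elou and F.~Chapoton. Intervals in the greedy Tamari posets. \emph{Comb. Theory} \textbf{4}(1) (2024). arXiv:2303.18077.

\bibitem[BMFPR11]{BMFPR11} M.~Bousquet-M\'elou, \'E.~Fusy, and L.-F.~Pr\'eville-Ratelle. The number of intervals in the $m$-Tamari lattices. \emph{Electron. J. Combin.} \textbf{18}(2) (2011), P31.

\bibitem[BMS00]{BMS00} M.~Bousquet-M\'elou and G.~Schaeffer. Enumeration of planar constellations. \emph{Adv. in Appl. Math.} \textbf{24} (2000), 337--368.

\bibitem[BPR12]{BPR12} F.~Bergeron and L.-F.~Pr\'eville-Ratelle. Higher trivariate diagonal harmonics via generalized Tamari posets. \emph{J. Comb.} \textbf{3} (2012), 317--341.

\bibitem[CCP14]{CCP14} F.~Chapoton, G.~Ch\^atel, and V.~Pons. Two bijections on Tamari intervals. \emph{Proceedings of FPSAC 2014}. arXiv:1311.4382.

\bibitem[CD22]{CD22} G.~Chapuy and M.~Do{\l}\k{e}ga. Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions. \emph{Adv. Math.} \textbf{409} (2022). arXiv:2004.07824.

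\bibitem[Cha06]{Cha06} F.~Chapoton. Sur le nombre d'intervalles dans les treillis de Tamari. \emph{S\'em. Lothar. Combin.} \textbf{55} (2006), B55f.

\bibitem[Der23]{Der23} A.~Dermenjian. Maximal degree subposets of $\nu$-Tamari lattices. \emph{Electron. J. Combin.} \textbf{30}(2) (2023). arXiv:2208.11417.

\bibitem[Deu99]{Deu99} E.~Deutsch. An involution on Dyck paths and its consequences. \emph{Discrete Math.} \textbf{204} (1999), 163--166.

\bibitem[Fan16]{Fan16} W.~Fang. \emph{Enumerative and bijective aspects of combinatorial maps: generalization, unification and application}. PhD thesis, Universit\'e Paris Diderot, 2016. arXiv:1608.00881.

\bibitem[FFN25]{FFN25} W.~Fang, \'E.~Fusy, and P.~Nadeau. Tamari intervals and blossoming trees. \emph{Comb. Theory} \textbf{5}(1) (2025), \#4.

\bibitem[LZ04]{LZ04} S.~K.~Lando and A.~K.~Zvonkin. \emph{Graphs on surfaces and their applications}. Springer, 2004.

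\bibitem[Pon19]{Pon19} V.~Pons. The Rise-Contact involution on Tamari intervals. \emph{Electron. J. Combin.} \textbf{26}(2) (2019), P2.32.

\bibitem[PRV17]{PRV17} L.-F.~Pr\'eville-Ratelle and X.~Viennot. The enumeration of generalized Tamari intervals. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 5219--5239.

\bibitem[Sta99]{Sta99} R.~P.~Stanley. \emph{Enumerative combinatorics}, vol.~2. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
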